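\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The range of existence in the liquid drop model]{The range of existence in the\\ liquid drop model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Nam proved that the liquid drop energy with Riesz potential $|x|^{-\lambda}$ in $\R^N$ has a minimizer for all masses up to the fission mass $m_*$. We show that this range is optimal up to a factor $N^\varepsilon$ if $\varepsilon N\le\lambda\le(1-\varepsilon)N$ and $N$ is large. We also show that the least energy per unit volume is attained, and we find its asymptotics.
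\end{abstract}

\maketitle

\section{Introduction}

For $N\ge2$, $0<\lambda<N$ and $m>0$ we study
$$
E(m)=\inf_{|\Omega|=m}\big(\Per\Omega+D(\Omega)\big),\qquad D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|^\lambda},
$$
where $\Omega\subset\R^N$ is measurable and $\Per$ is De Giorgi's perimeter. For $N=3$ and $\lambda=1$ this is Gamow's model of a nucleus. Surface tension favors one ball, while repulsion favors fission and gains weight as $m$ grows. One ball has the same energy as two infinitely distant balls of half its volume when its volume is
$$
m_*=\Big(\frac{2^{1/N}-1}{1-2^{(\lambda-N)/N}}\cdot\frac{\Per B_1}{D(B_1)}\Big)^{N/(N+1-\lambda)}|B_1| .
$$

Let $\cM$ be the set of $m$ for which $E(m)$ has a minimizer. We recall some results on this set.
\begin{itemize}
\item[(a)] For all $N$ and $\lambda$ one has $(0,m_*]\subset\cM$. This is the main theorem of Frank and Nam \cite{FN}.
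\item[(b)] If $\lambda\le2$, then $\cM$ is bounded \cite{KM1,KM2,LO,FKN,FN}.
\item[(c)] If $\lambda$ is small, depending on $N$, then $\cM=(0,m_*]$ \cite{KM1,BC}.
\item[(d)] Chodosh and Gianocca \cite{CG} proved $\cM=(0,m_*]$ for $N=3$, $\lambda=1$. A preprint of Deng and Luo \cite{DL} extends this to $N=3$ and all $\lambda$.
\end{itemize}

For $N\ge4$ and $\lambda>2$ these works do not bound $\cM$ from above. Whether it is bounded was asked in \cite{KM2,FN}; see \cite{MPR} for recent partial results. The difficulty is that a long cylinder gains only a bounded energy when it is cut, so it has to be compared with balls with the sharp constant. We show that, in high dimensions, the range in (a) is nearly optimal for all but an arbitrarily small proportion of the exponents.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1/2)$ there is $N_0$ such that, if $N\ge N_0$ and $\varepsilon N\le\lambda\le(1-\varepsilon)N$, then $E(m)$ has no minimizer for $m\ge N^\varepsilon m_*$. Thus
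$$(0,m_*]\subset\cM\subset(0,N^\varepsilon m_*).$$
\end{theorem}

In terms of the radius $(m/|B_1|)^{1/N}$, the two bounds differ by a factor $1+O(N^{-1}\log N)$. The proof also gives an existence result for the problem without volume constraint, which was studied for $N=3$, $\lambda=1$ in \cite{FL}.

\begin{theorem}\label{thm:ratio}
Under the same assumptions, some set attains $e_*=\inf_\Omega(\Per\Omega+D(\Omega))/|\Omega|$. If $e_{\rm ball}$ is the infimum over balls, then $(1-N^{-1-c})e_{\rm ball}\le e_*\le e_{\rm ball}$ with $c=c(\varepsilon)>0$.
\end{theorem}

The Riesz term makes up a fraction of order $1/N$ of $e_{\rm ball}$, so Theorem \ref{thm:ratio} identifies its contribution too. We do not prove that $\cM$ is bounded for all $N$ and $\lambda$: the exponents outside $[\varepsilon N,(1-\varepsilon)N]$ and the dimensions below $N_0$ are not covered. Nor do we determine $\sup\cM$ exactly.

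After some density estimates, the proof has three parts. First we bound $D$ from below, with the sharp constant, by following Brownian motion through the level sets of the Newtonian potential of a minimizer. Next we deduce from near equality that a large minimizer contains a drop of bounded mass which interacts weakly with the rest. Finally we show that a weak interaction can always be made much weaker by moving the cut, which is absurd.

Several tools are borrowed. The density estimates adapt the comparison method of Cheeger and Yau \cite{CY}. The monotonicity in Lemma \ref{lem:mono} is that of Colding \cite{Co} and Agostiniani and Mazzieri \cite{AM}; Newtonian potential theory is also the basis of \cite{CG}. Cutting a minimizer goes back to \cite{LO,FKN}, and Lemma \ref{lem:soft} is a version for sets of the IMS localization formula. The last part rests on Nelson's hypercontractivity theorem \cite{Ne}.

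\section{Density}

From now on $\varepsilon N\le\lambda\le(1-\varepsilon)N$ and $N$ is large. We put $n=N-1$, $\alpha=N-\lambda$ and $\theta=\lambda/N$. Constants $c,C>0$ depend only on $\varepsilon$, and $\delta$ stands for a quantity of the form $N^{-c}$. All three may change from line to line, so $\delta$ absorbs powers of $\log N$. An event is \emph{likely} if it has probability at least $1-\delta$. Brownian motion has generator $\Delta$.

We divide Lebesgue and Hausdorff measure by $|B_1|$, so that $B_R$ has volume $R^N$ and perimeter $NR^n$. We write $x=|x|\omega$, $y=|y|\omega'$ and $s=N\log|x|$, and $d\omega$ is the uniform probability measure on the sphere.

Let $\Omega$ be a minimizer. By \cite[Theorem 2.7]{BC} and its proof, $\Omega$ is bounded and almost minimizes perimeter, and its reduced boundary $\Sigma$ is of class $C^3$. We take the open representative. Let $\chi$ be its indicator, $\sigma$ the surface measure, $\nu$ the outer normal and $H$ the sum of the principal curvatures. After a dilation,
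$$
|\Omega|=V,\qquad \Per\Omega=NV,
$$
and the kernel is a positive multiple $K$ of $|x|^{-\lambda}$. From here on $D$ and $E$ refer to $K$. By the isoperimetric inequality $V\ge1$. We put $D=D(\Omega)$, $\tau=D(B_1)$, $v=K*\chi$ and
$$
I(w)=(w,K*\bar w),\qquad \bar w=\chi-w,\qquad\text{for } 0\le w\le\chi .
$$

\begin{lemma}\label{lem:basic}
We have $D\le CV$ and $D\le(1+2/V)\tau V$, and $\tau\ge c$ if $V\ge2$. Moreover, $H\le n/\rho_*$ with $1-C/N\le\rho_*\le1$. For Lipschitz $f\ge0$,
\begin{gather}
\int_\Sigma f+\frac12\int_\Omega vf\le CN\int_\Omega f+\int_\Omega|\nabla f|,\label{trace}\\
I(\chi\one_{f>t})\le2\mathcal H^n(\Omega\cap\{f=t\})\quad\text{for a.e. }t.\label{hard}
\end{gather}
\end{lemma}

\begin{proof}
For the first three claims, compare $\Omega$ with two distant copies of $2^{-1/N}\Omega$, with $\lfloor V\rfloor$ distant equal balls, and with $\lfloor V/2\rfloor$ such balls. The Euler--Lagrange equation reads $H+v=\Lambda$, and dilations give $\Lambda=n+(2-\theta)D/V$. We take $\rho_*=n/\Lambda$. By scaling, $E$ is increasing and
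\begin{equation}\label{scale}
E(V')\ge(V'/V)^2E(V)\ge E(V)-CN(V-V')\qquad(V'\le V).
\end{equation}
We apply this to $\Omega\cap\{f\le t\}$, whose Riesz energy is at most $D-\frac12\int_{\Omega\cap\{f>t\}}v$, and integrate in $t$ to get \eqref{trace}. Moving the two parts of $\Omega$ apart gives \eqref{hard}.
\end{proof}

We collect some facts about kernels. They use the identity
\begin{equation}\label{polar}
|x-y|^2=|x||y|\Big(|\omega-\omega'|^2+4\sinh^2\big(\tfrac12\log\tfrac{|x|}{|y|}\big)\Big).
\end{equation}
Let $0<a\le N-2$, $u=|\cdot|^{-a}*\one_{B_1}$ and $k_a=\int|\omega-\omega'|^{-a}d\omega'$. By \eqref{polar}, the divergence theorem and a beta integral,
\begin{equation}\label{ballpot}
u(x)\le2k_a|x|^{-a/2},\qquad u(\omega)=\frac{N(n-a)}{(N-a)(n-a/2)}\,k_a\ge\frac{k_a}2 .
\end{equation}
For $c\le\varrho\le1-c$ put $\kappa=N\varrho/(1-\varrho^2)$, $\beta=1/(1+\varrho)$ and
$$
W_\varrho(z)=(1-\varrho^2)^{-N/2}e^{\kappa(1-\varrho)-\kappa|z|^2/2}.
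$$
Let $K_\varrho$ be the multiple of $|z|^{-2N(1-\beta)}$ that equals $W_\varrho$ at $|z|^2=2(1-\varrho)$. As functions of $|z|^2$ their logarithms are tangent there, so $W_\varrho\le K_\varrho$. By Laplace's method, both $W_\varrho(\omega-\omega')d\omega'$ and $K_\varrho(\omega-\omega')d\omega'$ have mass between $c$ and $C$, and under them $\sqrt N(\omega\cdot\omega'-\varrho)$ has Gaussian tails. By \eqref{ballpot},
\begin{equation}\label{KK}
c\tau K_\varrho\le K\le C\tau K_\varrho\qquad\text{if }\varrho=\theta/(2-\theta).
\end{equation}
For $0\le w\le1$ supported in $B_R$,
\begin{equation}\label{self}
cR^{-2N(1-\beta)}\Big(\int w\Big)^2\le(w,K_\varrho*w)\le C\Big(\int w\Big)^{2\beta}.
\end{equation}
The upper bound is Riesz's rearrangement inequality. The lower bound is the Cauchy--Schwarz inequality for $w$ and $\one_{B_R}$ in the positive definite form. It also holds for $W_\varrho$ if $1\le R^N\le C$.

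\begin{lemma}\label{lem:bridge}
Let $X_t$ be a Brownian bridge from $x$ to $y$ in time $T\le1$, where $|x|,|y|\le2$ and $|x-y|^2\le2(1-c_0)NT$ with $c_0\ge c$. Let $\bar t=t(T-t)/T$ and $1\le L\le\sqrt N$. With probability at least $1-Ce^{-cL}$, for all $t$,
$$
\min(|x|,|y|)^2+c_0N\bar t-L/N\le|X_t|^2\le\max(|x|,|y|)^2+3N\bar t+L/N .
$$
\end{lemma}

\begin{proof}
Write $X_t=x_t+b_t$ with $x_t$ affine and $b_t$ a bridge from $0$ to $0$. Then $|x_t|^2+|x-y|^2\bar t/T$ is a convex combination of $|x|^2$ and $|y|^2$. Gaussian concentration on dyadic time intervals gives $\big||b_t|^2-2N\bar t\big|\le\frac12(c_0N\bar t+1/N)$ for all $t$, with probability $1-e^{-cN}$. The moduli of the one-dimensional bridges $x\cdot b_t$ and $y\cdot b_t$ stay below $\frac14(c_0N\bar t+L/N)$ with probability $1-Ce^{-cL}$.
\end{proof}

Let $\sL=-\Delta/(N(N-2))$. Its inverse $\sG$ is convolution with $|x|^{2-N}$. We put
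$$
\Gamma=\sG\chi,\qquad S=\sG\sigma/(N-2),\qquad d=\operatorname{dist}(\cdot,\Omega).
$$

\begin{lemma}\label{lem:density}
We have $(1-C/N)(1+d/\rho_*)^{2-N}\le S\le CN\Gamma$ in $\R^N$, and $W_\varrho*\chi\ge c$ in $\Omega$ for $c\le\varrho\le1-c$. In particular $v\ge c\tau$ in $\Omega$, and $\tau\le C$.
\end{lemma}

\begin{proof}
A boundary point touched by an exterior ball is regular. Hence the normal rays from $\Sigma$, up to their cut points, cover almost all of the exterior. Along them the Jacobian has logarithmic derivative at most $n/(\rho_*+d)$. Integrating by parts along the rays gives, for nonincreasing $\phi$,
\begin{equation}\label{comp}
\Delta\phi(\rho_*+d)\ge\Big(\phi''+\frac{n\phi'}{\rho_*+d}\Big)(1-\chi)+\phi'(\rho_*)\sigma .
\end{equation}
The choice $\phi(\rho)=\rho^{2-N}$ gives the lower bound on $S$. By \eqref{trace},
$$S\le C\Gamma+|\cdot|^{1-N}*\chi\le(C+1/a)\Gamma+Na\one_{d<a}.$$
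With $a=c/N$ the last term is at most $S/2$, and the upper bound follows.

Let $t_0=N^{-2}$ and $T=1/(2\kappa+2)$. Let $\phi(t,\rho)$ be the radial solution of the heat equation outside $B_{\rho_*}$ with zero initial value and $-\partial_\rho\phi(t,\rho_*)=\one_{t<t_0}$. By the maximum principle it is nonincreasing in $\rho$. We have $\phi(t,\rho_*)=\int_{(t-t_0)_+}^t\mathsf N$, where $\mathsf N(t)$ is the boundary value of the Neumann heat flow of the surface measure of $\partial B_{\rho_*}$. The function $\mathsf N$ decreases, by the spectral theorem, and $\int_0^\infty\mathsf N=\rho_*/(N-2)$. By \eqref{comp},
$$(\partial_t-\Delta)\phi(t,\rho_*+d)\le\one_{t<t_0}(\sigma+\mathsf N(t)\chi).$$
The heat kernel satisfies $p_{T-t}\le Cp_T$ for $t\le t_0$. Duhamel's formula and \eqref{trace} therefore give, in $\Omega$,
$$
\mathsf N(T)\le Cp_T*(\sigma+N\chi)\le CN\big((1+|\cdot|)p_T\big)*\chi\le CN\bar p\;W_\varrho*\chi ,
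$$
where $\bar p=\int p_T(\omega-\omega')d\omega'$.

It remains to see that $\mathsf N(T)\ge cN\bar p$. Fix a large constant $L$. In time $t_0$ the Neumann flow carries a fraction $c$ of the mass to $\{L\le N(|x|-1)\le2L\}$. We use this at both ends of $[0,T]$ and use the Dirichlet kernel in between. The pairs which carry most of $\bar p$ have $|x-y|^2/(2NT)=2\varrho/(1+\varrho)+o(1)$. For them the Dirichlet kernel is at least half the free one, by Lemma \ref{lem:bridge}. The last assertions follow from \eqref{KK} and $D\le CV$.
\end{proof}

\section{Energy}

In this section we prove a sharp lower bound on $D$. Put
$$
Z=-\frac{\nabla\Gamma}{N-2},\quad g=|Z|,\quad e=\frac Zg,\quad r=\Gamma^{-1/(N-2)},\quad q=|\nabla r|=\frac{rg}\Gamma ,
$$
with $e=0$ where $g=0$. Outside the unit ball one would have $r=|x|$ and $q=1$. Since $\dv Z=N\chi$ and $Z=\sG(\nu\sigma)/(N-2)$, we have $\int|\nabla Z|^2=N^2V$ and $g\le S$. We also use the classical inequality
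\begin{equation}\label{bath}
g^2\le\Gamma .
\end{equation}
Indeed, for a unit vector $e'$ and $R>0$, the quantity $\Gamma-2R\,Z\cdot e'$ at $x$ is the integral of $|z|^{-N}(|z|^2-2R\,z\cdot e')$ over $x-\Omega$. This is smallest for a ball of radius $R$, where it equals $-R^2$.

Define $\mu_\gamma$ by $\sL\min(\Gamma,\gamma)=\mu_\gamma+\chi\one_{\Gamma<\gamma}$. It is the measure $N^{-1}g\,\mathcal H^n$ on $\{\Gamma=\gamma\}$, and its mass is $|\Omega\cap\{\Gamma>\gamma\}|$. The coarea formula and Green's identity give
\begin{gather}
\int fg^2=\frac N{N-2}\int_0^\infty\!\!\int f\,d\mu_\gamma\,d\gamma,\label{coarea}\\
\int f\,d\mu_\gamma+\int_{\Omega\cap\{\Gamma<\gamma\}}f=\int\min(\Gamma,\gamma)\,\sL f ,\label{green}
\end{gather}
the latter for continuous $f$ vanishing at infinity such that $\sL f$ is a finite measure.

Let $\gamma_0=N^{-2}=r_0^{2-N}$. By Lemma \ref{lem:density} and $g\le\Gamma/d$,
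\begin{equation}\label{dist}
d\ge\max\Big(\frac1N,\ r-1-\frac{Cr\log N}N\Big),\qquad q\le \frac rd\qquad\text{on }\{r\ge r_0\}.
\end{equation}
For $\rho\ge r_0$ we write $\av f_\rho=V^{-1}\int f\,d\mu_\gamma$ with $\gamma=\rho^{2-N}$. This is an average, and $\int_{r>r_0}fq^2=V\int_{r_0}^\infty\av f_\rho\,d(\rho^N)$. Averages over $\Omega$ and $\Sigma$ are denoted by $\av f_\Omega$ and $\av f_\Sigma$.

\begin{theorem}\label{thm:energy}
We have $D\ge(1-\delta)\tau V$. If $V\ge cN^\varepsilon$, there are $R_0\in[1+c,2]$ and $\delta_1=N^{-c}$ such that
$$
\av q_\rho\ge1-\delta_1/N\quad(r_0\le\rho\le R_0),\qquad \av{q^2}_\rho\le1+\delta_1/N\quad(\rho\ge1+\delta_1).
$$
\end{theorem}

We will deduce this from three lemmas. On $\{r\ge r_0\}$ the function $\Gamma$ is harmonic, which means $\Delta r^2=2Nq^2$. Let
$$A=\nabla^2(r^2/2)-q^2\,{\rm Id},\qquad \cL=\Delta+2\nabla\log\Gamma\cdot\nabla.$$
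Then $A$ is traceless, $A\nabla r=rq\nabla q$, and Bochner's formula for $r^2/2$ becomes
\begin{equation}\label{bochner}
\cL q^2=2|A|^2/r^2\ge2|\nabla q|^2 .
\end{equation}
Let $U$ be the equilibrium potential of $\overline\Omega$. By Lemma \ref{lem:density},
\begin{equation}\label{cap}
U\le(1+C/N)S,\qquad\text{hence}\qquad \int\sL U\le(1+C/N)V .
\end{equation}

\begin{lemma}\label{lem:mono}
If $\Phi$ is convex and nondecreasing, then $\av{\Phi(q)}_\rho$ is nonincreasing in $\rho\ge r_0$. Moreover, $\av{q^2}_\rho\le1+CN^{-1}\log N$.
\end{lemma}

\begin{proof}
Since $\Gamma^2\cL f=\dv(\Gamma^2\nabla f)$, for smooth $f$ with bounded gradient and $\rho<\rho'$ we have
\begin{equation}\label{mono}
\av f_\rho-\av f_{\rho'}=\frac1{N(N-2)V}\int\Gamma^2\,\cL f\,\big(\min(r,\rho')^{N-2}-\rho^{N-2}\big)_+ .
\end{equation}
By \eqref{bochner}, $\cL\Phi(\sqrt{q^2+\eta})\ge0$ for smooth $\Phi$ and $\eta>0$. This gives the first claim by approximation. Outside $\overline\Omega$ the function $|Z|^2/\Gamma$ is subharmonic, being a convex function of harmonic functions. By \eqref{bath} it is at most $U$. Since $\av S_{r_0}=\gamma_0N/(N-2)$ by \eqref{green}, we get $\av{q^2}_{r_0}\le(1+C/N)r_0^2$.
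\end{proof}

Let $J=\lceil\log^3N\rceil$, $k=\alpha/2-2J-2$ and $u_j=\sG^j\Gamma$. We mark the corresponding objects for the unit ball by $B$, and write $u_j^B=\mathsf U_j(\Gamma^B)$ with increasing $\mathsf U_j$. Since $K$ is a multiple of the kernel of $\sG^{\alpha/2}$,
\begin{equation}\label{ratio}
\frac D\tau=\frac{(u_J,\sG^ku_J)}{\cZ},\qquad \cZ=(\one_{B_1},\sG^{\alpha/2}\one_{B_1})=\int u_i^Bu_j^B\quad(i+j=\tfrac\alpha2-2).
\end{equation}
We put $\ell=\log\big(u_J/(q^2\mathsf U_J(\Gamma))\big)$ and
$$
\mathcal R=\frac1{V\cZ}\int_{r_0<r<2}\ell_-\;\mathsf U_J(\Gamma)\mathsf U_{J+k}(\Gamma)\,q^2 .
$$
The kernel of $\sG^{J+1}$ is a multiple of $|x|^{2J+2-N}$. By \eqref{dist}, on $\{r_0<r<2\}$ we thus have $u_J\ge(3N)^{-2J}\mathsf U_J(\Gamma)$ and $q\le2N$. Hence $\mathcal R\le CJ\log N$.

\begin{lemma}\label{lem:jensen}
There are $R_0\in[1+c,2]$ and a probability measure $\pi$ on $(r_0,\infty)$ with $\pi([R_0,\infty))\ge c$ and $\pi([1+c\eta,1+\eta])\ge c\eta$ for $N^{-1/4}\le\eta\le c$, such that
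$$
\log\frac D{\tau V}\ge-\delta-3\mathcal R+2(k-1)\int\av{-\log q}_\rho\,d\pi(\rho).
$$
\end{lemma}

\begin{proof}
We write $\sG^k$ as a multiple of $\int_0^\infty T^{k-1}e^{T\Delta}dT$. Then $\cZ$ is the total mass of a measure on Brownian paths of variable length $T$, with weight $T^{k-1}u_J^B(X_0)u_J^B(X_T)$. After normalization it is sampled as follows. Choose $x,y\in B_1$ with density proportional to $|x-y|^{-\lambda}$. Choose $T'$ so that $|x-y|^2/(4T')$ has the gamma law with parameter $\lambda/2$. Run a bridge from $x$ to $y$ in time $T'$. Divide $[0,T']$ in proportions with the Dirichlet law $(J+1,k,J+1)$, and keep the middle part.

By \eqref{polar} and \eqref{ballpot}, it is likely that $|x|^2,|y|^2\ge1-N^{-1}\log^2N$ and $|x-y|\ge c$. It is also likely that $|x-y|^2=2\lambda T'(1+o(1))$, and that both discarded intervals have length comparable to $J/N^2$. By Lemma \ref{lem:bridge}, the event
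$$\mathcal G=\{\text{the radius stays above $r_0$, and is below $2$ at both ends}\}$$
is likely. Let $\pi$ be the law of the radius at a uniformly chosen time, given $\mathcal G$. The two bounds on $\pi$ follow from Lemma \ref{lem:bridge} as well.

Now consider $\Omega$. Let $\hat X$ be Brownian motion in $\{r>r_0\}$ run with the clock $\int q^2dt$; note that $q>0$ a.e., by analyticity. This process is symmetric with respect to $q^2dx$, whose image under $r$ is $V\,d(\rho^N)$. Since $\Delta r=nq^2/r$, the process $r(\hat X)$ has the law of the modulus of Brownian motion, whatever the starting point on a given level. We change the time variable in \eqref{ratio} and keep only the paths for which $r(\hat X)$ lies in $\mathcal G$. This gives
$$
\frac D{\tau V}\ge(1-\delta)\,\EE\Big[e^{\ell(\hat X_0)+\ell(\hat X_T)}\Big(\frac1T\int_0^Tq^{-2}(\hat X_t)\,dt\Big)^{k-1}\Big],
$$
where $r(\hat X)$ is distributed like the radius of the previous path, given $\mathcal G$. By symmetry, the radial past and future of $\hat X_t$ depend on $\hat X_t$ only through its level. So, given the whole radial path, $\hat X_t$ has the law $\av\cdot_\rho$ with $\rho=r(\hat X_t)$. Jensen's inequality, for $\EE$ and for the time average, completes the proof.
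\end{proof}

\begin{lemma}\label{lem:layer}
We have $\av q_{r_0}\le1+\delta/N$ and $\mathcal R\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Write $\av{-\log q}_\rho=(1-\av q_\rho)+\av{q-1-\log q}_\rho$. The first term is at least $-\delta/N$, by Lemmas \ref{lem:mono} and \ref{lem:layer}, and the second is nonnegative. Hence $D\ge(1-\delta)\tau V$.

If $V\ge cN^\varepsilon$, then $D\le(1+\delta)\tau V$. As $k\ge cN$, both terms have norm at most $\delta_0/N$ in $L^1(\pi)$, with $\delta_0=N^{-c}\ge N^{-1}$. So $\av q_\rho\ge1-C\delta_0/N$ for some $\rho\ge R_0$. Take $\eta=\delta_0^{1/4}$. For some $\rho\in[1+c\eta,1+\eta]$ the second term is at most $C\delta_0/(\eta N)$. On this level $q\le C/\eta$ by \eqref{dist}, so $\av{(q-1)^2}_\rho\le C\eta^2/N$. Lemma \ref{lem:mono} gives the claims with $\delta_1=\eta$.
\end{proof}

We now supply the analysis of the boundary layer.

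\begin{proof}[Proof of Lemma \ref{lem:layer}]
{\bf Step 1: moments.} Splitting the Fourier integral at frequency $N$ shows $\cZ\le C^N$. Since $D\le3\tau V$, Jensen's inequality for the spectral measure gives
\begin{equation}\label{mom}
(\chi,\sG^p\chi)\le C^pV\qquad(0\le p\le\alpha/2).
\end{equation}
For integers $p\ge1$ we have $\sL\Gamma^p\le p\Gamma^{p-1}\chi$, hence $\Gamma^p\le p!\,\sG^p\chi$. So $\int\Gamma^{p+1}\le C_pV$. By \eqref{bath} and \eqref{trace}, every fixed moment of $\Gamma$ and $g$ is bounded, both in $\av\cdot_\Omega$ and in $\av\cdot_\Sigma$. We use this with H\"older's inequality without further comment.

\medskip\noindent{\bf Step 2: the defect.} We have $-\Delta Z=N\nu\sigma$. Applying $\Delta$ to $\sqrt{|Z|^2+\eta}$ and letting $\eta\to0$ gives
$$
\mathfrak D:=\Delta g+N\sigma\ge g|\nabla e|^2+N(1-e\cdot\nu)\sigma .
$$
Let $\psi=\min(\Gamma/\gamma_0,1)$ and $\mathfrak d=\int\psi\,d\mathfrak D/(N(N-2)V)$. By \eqref{green},
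\begin{equation}\label{defect}
\av q_{r_0}=r_0\Big(\frac N{N-2}-\mathfrak d\Big),
\end{equation}
and, with $a(\gamma)=V^{-1}\int g\,d\mu_\gamma$,
\begin{equation}\label{agamma}
0\le\frac N{N-2}\av{\min(\Gamma,\gamma)}_\Sigma-a(\gamma)-\av{g\one_{\Gamma<\gamma}}_\Omega\le\max(\gamma,\gamma_0)\,\mathfrak d .
\end{equation}
Lemmas \ref{lem:mono} and \ref{lem:jensen} give $-2(k-1)\log\av q_{r_0}\le CJ\log N$. Hence $\mathfrak d\le CN^{-1}\log^4N$.

\medskip\noindent{\bf Step 3: the profile near $\Sigma$.} By \eqref{green} for $S-g\ge0$, we have $\av{(S-g)\one_{\Gamma<\sqrt N}}_\Omega\le\sqrt N\,\mathfrak d$. Lemma \ref{lem:density} then gives $\av{(1-g)_+}_\Omega\le\delta$. Applying \eqref{trace} to $(1-g)_+^2$ and using $\int|\nabla g|^2\le N^2V$, we get the same bound on $\Sigma$. On the other hand $\av{g\,e\cdot\nu}_\Sigma=1$ and $\av{1-e\cdot\nu}_\Sigma\le\mathfrak d$. Therefore $\av{|g-1|}_\Sigma\le\eta^2$ for some $\eta=N^{-c}$.

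Let $f$ be $g-1-\eta$ or $g-(1+\eta)\Gamma$. By \eqref{bath}, $\av{\one_{f\ge0}}_\Sigma\le\delta$ in both cases. By Kato's inequality, $\sL f_+\le\one_{f\ge0}\,\sigma/(N-2)$. So \eqref{green} gives, for all $\gamma$,
\begin{equation}\label{upper}
\int\Big(\frac g{\min(\gamma,1)}-1\Big)_+d\mu_\gamma\le\delta V,\qquad \av{|g-1|}_\Omega\le\delta .
\end{equation}
Now \eqref{agamma} with $\gamma=\sqrt N$ gives $\av\Gamma_\Sigma\le1+\delta$, and \eqref{bath} gives $\av{|\Gamma-1|}_\Sigma\le\delta$. By the divergence theorem,
$$(N-2)\int_{\{\Gamma>1\}\setminus\Omega}g^2=\int_\Sigma(\Gamma-1)_+Z\cdot\nu\le\delta NV.$$
Also $|\Omega\cap\{\Gamma\le1\}|\le\delta V$, by \eqref{bath}, \eqref{upper} and the bound $\int_{1-t<\Gamma\le1}g^2\le2tV$ from \eqref{coarea}. Thus
\begin{equation}\label{inside}
\int|\chi-g^2\one_{\Gamma>1}|\le\delta V .
\end{equation}

\medskip\noindent{\bf Step 4: the first claim.} Let $h=\dv e$ and $\Psi=\psi/\min(\Gamma,1)$. Then
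$$\psi g|\nabla e|^2\ge\psi gh^2/N\ge2\Psi g^2h-N\Psi^2g^3/\psi,\qquad g^2h=2Ng\chi-\dv(gZ).$$
After an integration by parts,
$$
\int\psi\,d\mathfrak D\ge4N\int_\Omega\Psi g+(N-4)\int_{\gamma_0<\Gamma<1}\frac{g^3}{\Gamma^2}-N\int_{\Gamma<\gamma_0}\frac{g^3}{\gamma_0\Gamma}-N\int_{\Gamma>1}g^3 .
$$
By \eqref{coarea}, \eqref{agamma} and Step 3, each of the last two integrals is at most $(1+\delta)V$, and
$$
\int_{\gamma_0<\Gamma<1}\frac{g^3}{\Gamma^2}\ge(1-\delta)V\log\frac1{\gamma_0}-\int_\Omega(\Psi-1)g .
$$
Hence $N\mathfrak d\ge2+\log(1/\gamma_0)-\delta$, and \eqref{defect} gives $\av q_{r_0}\le1+\delta/N$.

\medskip\noindent{\bf Step 5: the second claim.} Let $\bar\gamma=c'\log N$, with $c'$ to be chosen; until then $\delta$ does not depend on $c'$. Let $\mathsf g(\gamma)$ be the value of $g^B$ on $\{\Gamma^B=\gamma\}$, and $Q(\gamma)=|B_1\cap\{\Gamma^B>\gamma\}|$. Thus $\mathsf g=\gamma^{n/(N-2)}$ and $Q=1$ for $\gamma\le1$, while $\mathsf g^2=1-2(\gamma-1)/(N-2)$ and $Q=\mathsf g^N$ for $\gamma\ge1$. Put $\tilde u_j=\mathsf U_j(\min(\Gamma,\bar\gamma))$ and $p=\one_{\Gamma<\bar\gamma}\,g^2/\mathsf g(\Gamma)^2$. The chain rule and $\sL u_j^B=u_{j-1}^B$ give
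$$
\sL\tilde u_j=p\,\tilde u_{j-1}+\mathsf U_j'(\Gamma)\,\varpi,\qquad\varpi=\chi\one_{\Gamma<\bar\gamma}-p\one_{\Gamma>1}+\mu_{\bar\gamma}.
$$
Let $d_j=(\tilde u_j-u_j)_+$, so that $d_0=0$. By Kato's inequality,
$$\sL d_j\le p\,d_{j-1}+(p-1)_+\tilde u_{j-1}+\mathsf U_j'(\Gamma)|\varpi|.$$
Put $\mathcal I_j=\int p\,d_j\tilde u_i$, where $i=\alpha/2-2-j$. Testing with $\tilde u_{i+1}$ and using $d_j\le\tilde u_j$, we find for $1\le j\le J$
\begin{equation}\label{rec}
\mathcal I_j\le\mathcal I_{j-1}+\int(p-1)_+\tilde u_{j-1}\tilde u_{i+1}+\int(\mathsf U_j\mathsf U_{i+1})'(\Gamma)\,d|\varpi| .
\end{equation}
There is no term at infinity, as $\tilde u_j\tilde u_{i+1}=O(|x|^{2-N-\lambda})$.

By \eqref{upper}, and by Lemma \ref{lem:mono} for $\gamma<\gamma_0$, we have $\int(1-1/p)_+d\mu_\gamma\le\delta V$ for all $\gamma<\bar\gamma$. Comparing \eqref{coarea} for $\Omega$ and for $B_1$, we see that the first integral in \eqref{rec} is at most $\delta V\cZ/Q(\bar\gamma)$.

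For the second one, Gauss's law gives $Q\mathsf U_j'(\gamma)=\int_{\Gamma^B>\gamma}u_{j-1}^B$. As the $\mathsf U_j$ increase,
$$
Q(\gamma)(\mathsf U_j\mathsf U_{i+1})'(\gamma)\le\int_{\Gamma^B>\gamma}\big(u_{j-1}^Bu_{i+1}^B+u_j^Bu_i^B\big)\le C\cZ\,Q(\gamma)^{\alpha/2N},
$$
because the integrand is at most $C\cZ|x|^{-(N+\lambda)/2}$ by \eqref{ballpot}. By \eqref{inside}, $\varpi-\mu_{\bar\gamma}$ has total variation at most $\delta V$. Its image under $\Gamma$ on $(1,\bar\gamma)$ is $-Q\,d(Q_\Omega/Q)$, where $Q_\Omega(\gamma)=|\Omega\cap\{\Gamma>\gamma\}|$. So $\mu_{\bar\gamma}$ has mass $Q_\Omega(\bar\gamma)\le(Q(\bar\gamma)+\delta)V$.

Altogether $\mathcal I_j-\mathcal I_{j-1}\le CV\cZ(\delta e^{2\bar\gamma}+e^{-c\bar\gamma})$. For small $c'$ this gives $\mathcal I_J\le\delta V\cZ$. On $\{r_0<r<2\}$ we have $p=q^2$ and $\ell_-\le CJ(\log N)\,d_J/\tilde u_J+2(q-1)_+$. Since $\av{(q-1)_+}_\rho\le\delta$, we obtain $\mathcal R\le\delta$.
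\end{proof}

\section{Localization}

In this section $V\ge cN^\varepsilon$, so that $c\le\tau\le C$. We isolate one drop.

\begin{theorem}\label{thm:drop}
After a translation there are $0\le w\le\chi$ and a ball $B_*$ centered at the origin, with $1\le|B_*|\le C$, such that $I(w)\le\delta$ and
\begin{equation}\label{drop}
\int w\le C,\qquad\int_{B_*}w\ge c,\qquad w=0\ \text{ on }\{s>C\log N\}.
\end{equation}
\end{theorem}

The sharp cut \eqref{hard} loses a power of $N$, which we cannot afford yet. We use the following soft cut.

\begin{lemma}\label{lem:soft}
Let $\phi:\R^N\setminus\{0\}\to[0,\pi/2]$ vanish outside $B_{1+\delta}$ and satisfy $|x||\nabla\phi|\le CN$. With $\varkappa=|x\cdot\nabla\phi|/n$,
$$
I(\chi\sin^2\phi)\le C\int_\Omega\big(\sin2\phi+\varkappa(1+v)\big)+\frac C{N^2}\int_\Sigma|x|^2|\nabla\phi|^2+e^{-cN}.
$$
\end{lemma}

\begin{proof}
Let $w_1=\sin^2\phi$, $w_2=\cos^2\phi$ and $\Phi_i(x)=w_i^{1/n}x$. The Jacobian is $J_i=w_i^{1/n}(w_i+x\cdot\nabla w_i/n)$, and
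$$
({\rm cof}\,\nabla\Phi_i)\nu=w_i\nu+\big((x\cdot\nabla w_i)\nu-(x\cdot\nu)\nabla w_i\big)/n .
$$
We use $|w\nu+b|\le w+b\cdot\nu+|b|^2/(2w)$. The linear terms cancel in the sum over $i$, and we get
$$
\sum_i|({\rm cof}\,\nabla\Phi_i)\nu|\le1+\frac{8|x|^2|\nabla\phi|^2}{n^2},\qquad\sum_iJ_i\ge1-\frac Cn(\sin2\phi+\varkappa).
$$
The degree of $\Phi_i|_\Omega$ is an integer-valued $BV$ function. Its integral is $\int_\Omega J_i$ and its variation is at most $\int_\Sigma|({\rm cof}\,\nabla\Phi_i)\nu|$. As a competitor we take the sets where it is at least $1,2,\dots$, for $i=1,2$, placed far apart. Their total Riesz energy is at most
$$\frac12\sum_i\iint_{\Omega\times\Omega} K(\Phi_ix-\Phi_iy)\,J_i^+(x)J_i^+(y).$$

Let $b=\frac12-\frac\varepsilon4$, so that $\lambda/(2n)\le b-c$. By \eqref{polar},
$$K(\Phi_ix-\Phi_iy)\le(w_i(x)w_i(y))^{-b}K(x-y)$$
in two cases. The first is that one of the points lies outside $B_{1+\delta}$, since then the $\sinh$ term does not decrease. The second is that $|\omega-\omega'|\ge\vartheta$ and the numbers $|x|,|y|,w_i(x)^{1/n},w_i(y)^{1/n}$ are within $\eta$ of $1$, where $\eta\ll\vartheta^2$ are small constants. For the remaining pairs, \eqref{polar} bounds the integrand by
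$$C(|x||y|)^{-\lambda/2}K(\omega-\omega')(w_i(x)w_i(y))^c,$$
so they contribute at most $e^{-cN}$. Next, $J_i^+w_i^{-b}\le w_i^{1-b}+2\varkappa$. The inequality $t^{1-b}\le2b\sqrt t+(1-2b)t$ gives
$$
\sum_i(w_i(x)w_i(y))^{1-b}\le1-(1-2b)\big(w_1(x)w_2(y)+w_2(x)w_1(y)\big).
$$
So the Riesz energy of the competitor is at most $D-cI(\chi w_1)+C\int_\Omega\varkappa v+e^{-cN}$. The lemma follows from \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
On $\{r\ge r_0\}$ let $\xi=x-r\nabla r$; for a ball of radius one this is its center. We have $|\nabla\xi|^2=|A|^2+N(1-q^2)^2$. By Theorem \ref{thm:energy} and Lemma \ref{lem:mono},
\begin{equation}\label{var}
\av{(q-1)^2}_\rho\le\begin{cases}CN^{-1}\log N,&r_0\le\rho\le R_0,\\ 3\delta_1/N,&1+\delta_1\le\rho\le R_0.\end{cases}
\end{equation}
Let $R_1<\dots<R_8$ divide $[1,R_0]$ into nine equal parts, and let $\mathcal W=\{R_1<r<R_8\}$. On $\mathcal W$ we have $q\le C$ by \eqref{dist}. By \eqref{bochner} and \eqref{mono},
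\begin{equation}\label{Asmall}
\int_{\mathcal W}\Gamma|A|^2\le\delta NV .
\end{equation}
Fix a smooth cutoff $\zeta$, supported in $(R_1,R_8)$ and equal to $1$ on $[R_2,R_7]$.

\medskip\noindent{\bf Step 1: the centers.} For $R\in[R_5,R_6]$ put $b=R/\sqrt N$. Let $G_z(x)=a_R(|x-z|)$ be the Gaussian density with mean $z$ and covariance $b^2\,{\rm Id}$. Since $\int_0^\infty a_R(r)\,dR/R=r^{-N}/N$, by \eqref{Asmall} we can fix $R$ with $\int_{\mathcal W}a_R(r)|A|^2\le\delta V$. Let $F$ be the probability density proportional to $\zeta(r)^2a_R(r)q^2$. The normalizing constant is $V(1-O(e^{-cN}))$, and $\int F|\nabla\xi|^2\le\delta$.

Let $y_t$ be the stationary diffusion with generator $b^2(\Delta+\nabla\log F\cdot\nabla)$. It exists and does not reach $\{F=0\}$, because $\sqrt F\in H^1$ \cite{MZ}. Its drift is $\xi(x)-x+f(x)$, where $f=2b^2\nabla\log(\zeta(r) q)$ satisfies $\int F|f|^2\le\delta b^2$. By reversibility,
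$$\EE|\xi(y_t)-\xi(y_0)|^2\le2tb^2\int F|\nabla\xi|^2.$$
We compare $y_t$, up to time $t=2\log N$, with the Ornstein--Uhlenbeck process with drift $\xi(y_0)-x$. By Girsanov's theorem the relative entropy is at most $\delta$. At that time the latter process is within $\delta$ of $G_{\xi(y_0)}$ in total variation. Hence the law of $(y_0,y_t)$ is within $\delta$ of $F(x)G_{\xi(x)}(y)$.

Call $z$ \emph{good} if $G_z$ gives mass at least $1-\delta_2$ to $\{|\xi-z|\le\delta_2b\}$. For a suitable $\delta_2=N^{-c}$, it is likely that $\xi(y_0)$ is good. If two good points are within distance $10b$, their sets intersect, so the points are within distance $2\delta_2b$. Let $(z_j)$ be a maximal $10b$-separated family of good points. Let $V_j/V$ be the probability that $\xi(y_0)$ is good and within $2\delta_2b$ of $z_j$. Then
$$\Big\|VF-\sum_jV_jG_{z_j}\Big\|_1\le\delta V,$$
and each $G_{z_j}$ has mass $1-\delta_2$ on its own set. So if $Y_0$ has density $F$, and $\mathsf j$ is the index of the $z_j$ nearest to $\xi(Y_0)$, then $\sum_j|V\mathbb P(\mathsf j=j)-V_j|\le\delta V$. Moreover it is likely that, at $Y_0$,
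\begin{equation}\label{start}
|\xi-z_{\mathsf j}|+|q-1|\le\frac\delta{\sqrt N},\qquad|r-R|\le\delta,\qquad\frac12\le\frac{VF}{V_{\mathsf j}G_{z_{\mathsf j}}}\le2 .
\end{equation}
These inequalities imply $|\log V_{\mathsf j}|\le\sqrt N$.

\medskip\noindent{\bf Step 2: back to $\Omega$.} Let $X_t$ be Brownian motion with $X_0$ uniform in $\Omega$. Its occupation density is $\Gamma/(N(N-2)V)$. We use the following facts on time reversal \cite{CW}. The last exit point from a compact set $\mathcal K\supset\Omega$ with equilibrium potential $U_{\mathcal K}$ has law $V^{-1}\Gamma\,\sL U_{\mathcal K}$. The path reversed from that point is a diffusion $Y_t$ with generator $\cL$, until it meets $\overline\Omega$. Take $\mathcal K=\{r\le\rho\}$, with an independent $\rho$ distributed so that $Y_0$ has density $F$. Then $Y_t$ first meets each level $\rho'\in[r_0,R_1]$ with law $\av\cdot_{\rho'}$. Let $Y_*$ be the point where it meets $\overline\Omega$. We claim that it is likely that
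\begin{equation}\label{confine}
|Y_*-z_{\mathsf j}|^{N-2}\le C\max(V_{\mathsf j},1)^{1+\delta}=:\rho_{\mathsf j}^{N-2}.
\end{equation}

Let $z=z_{\mathsf j}$ and $\Theta=\log(\Gamma|x-z|^{N-2})$. Since $e^{-\Theta}$ is $\cL$-harmonic,
$$
\cL\Theta=|\nabla\Theta|^2,\qquad\nabla\Theta=(N-2)\Big(\frac{x-z}{|x-z|^2}-\frac Z\Gamma\Big).
$$
By \eqref{start}, $\Theta(Y_0)\le(1+\delta)\log_+V_{\mathsf j}+C$. So, by It\^o's formula, it suffices to show that $\int|\nabla\Theta(Y_t)|^2dt\le\delta$ and $\Gamma(Y_*)\ge1/2$ are likely.

Consider first the time until $Y_t$ reaches the level $r_0$. By \eqref{bochner}, $q(Y_t)$ is a bounded submartingale. Its increasing part has mean at most $CN^{-1}\log N$. By \eqref{var} and Doob's inequality, $\sup|q-1|\le\delta$ is likely. Since $\cL r^2=-(2N-8)q^2$, it is likely that
\begin{equation}\label{clock}
r(Y_t)^2=R^2-2Nt+O(\delta),
\end{equation}
and that the passage from level $1+\delta_1$ to level $r_0$ takes time at most $C\delta_1/N$. We stop the process if $|q-1|$ reaches $1/2$, if $r$ reaches $R_0$, or at time $C/N$. The occupation density and \eqref{var} give $\EE\int(q-1)^2dt\le\delta/N^2$. With \eqref{bochner} and Dynkin's formula, $\EE\int|\nabla\xi|^2dt$ is at most $\delta/N$ up to level $1+\delta_1$, and at most $CN^{-1}\log N$ up to level $r_0$. As $Z/\Gamma=\nabla r/r$ is $\cL$-harmonic, a computation gives
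$$
\cL\xi=2(N-2)(q^2-1)\nabla r/r-4q\nabla q,\qquad|\cL\xi|\le C\sqrt N|\nabla\xi| .
$$
So $\EE\sup|\xi(Y_t)-\xi(Y_0)|^2$ obeys the same two bounds, up to a constant. Finally, $|\nabla\Theta|\le CN(|\xi-z|+|q-1|)$ as long as the bracket is small. Multiplying the bounds by the two durations, we find that $\int|\nabla\Theta|^2dt\le\delta$ is likely on this part of the path.

After level $r_0$, the vector $Z/\Gamma$ is a bounded martingale. Its second moment starts above $1-CN^{-1}\log N$. By \eqref{bath} and \eqref{cap} it ends below $\EE\,\Gamma(Y_*)^{-1}\le1+C/N$. So it is likely that $Z/\Gamma$ changes by at most $\delta$, that $\Gamma\le2$ throughout, and that $\Gamma(Y_*)\ge1/2$. Since $\cL\log\Gamma=(N-2)^2|Z/\Gamma|^2$, it is likely that this part lasts at most $CN^{-2}\log N$ and that $Y_t$ moves by at most $\delta$. Then $|\nabla\Theta|\le\delta N$ on it. This proves \eqref{confine}.

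\medskip\noindent{\bf Step 3: the starting point determines the index.} The probability that $X$ visits $\{r\le r_0\}$ after time $t$ is at most $\EE\,\Gamma(X_t)/\gamma_0$. By \eqref{mom} this is at most $CN^2(N^2t)^{-6}$, which is $C/N$ for $t=N^{-3/2}$. Thus, if $1+2Nt\in[R_3^2,R_4^2]$, then by \eqref{clock} and Step 2 it is likely that $f_{\mathsf j}(X_t)=1$, where
$$
f_j=\varphi_0(|\xi-z_j|/b)\,\varphi_0(4|q-1|)\,\zeta(r).
$$
Here $\varphi_0$ is a cutoff, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The $f_j$ have disjoint supports. The occupation density, \eqref{var} and \eqref{Asmall} give $\int_0^\infty\EE\sum_j|\nabla f_j(X_t)|^2dt\le\delta$. So we can fix $t$ as above with $t\,\EE\sum_j|\nabla f_j(X_t)|^2\le\delta$.

Put $w_j=e^{t\Delta}f_j$. Then $\sum_jw_j\le1$ and $|\nabla w_j|\le C\sqrt N$. The Gaussian Poincar\'e inequality gives $\EE\sum_j(f_j(X_t)-w_j(X_0))^2\le\delta$, hence $\EE\,w_{\mathsf j}(X_0)\ge1-\delta$. It follows that
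$$
\sum_j\Big|\int_\Omega w_j-V_j\Big|+\sum_j\int_\Omega w_j(1-w_j)\le\delta V,\qquad\sum_j\int_\Omega w_jv\le CV .
$$
Given $X_0$, at most one index has $w_j(X_0)>1/2$. Brownian motion from $x$ comes within $\rho_j$ of $z_j$ with probability at most $(\rho_j/|x-z_j|)^{N-2}$. So \eqref{confine} gives, for $L\ge1$,
$$
\sum_j\int_{\Omega\cap\{|x-z_j|^{N-2}>L\rho_j^{N-2}\}}w_j\le(\delta+1/L)V .
$$
We use this with a large constant $L$ and with $L=N$.

\medskip\noindent{\bf Step 4: conclusion.} By Markov's inequality there is one $j$, with $V_j\ge e^{-\sqrt N}$, for which all these bounds hold without the sums and with $CV_j$ in place of $V$. Translate $z_j$ to $0$. At least half of the mass of $w_j\chi$ lies in a centered ball $B_*$ of volume $C\max(V_j,1)^{1+\delta}$. By \eqref{self}, $c|B_*|^{-\theta}V_j^2\le\int_\Omega w_jv\le CV_j$. Since $\theta\le1-\varepsilon$, we get $V_j\le C$ and $|B_*|\le C$.

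Let $\phi=\varphi(w_j)\zeta_1(|x|)$. Here $\varphi$ rises linearly from $0$ to $\pi/2$ on $[\frac13,\frac23]$, and $\zeta_1$ falls linearly from $1$ to $0$ on $[1+2N^{-1/2},1+3N^{-1/2}]$. Then $|\nabla\phi|\le C\sqrt N$. The set
$$\Omega\cap\big(\{\tfrac14<w_j<\tfrac34\}\cup\{w_j>\tfrac14,\ |x|>1+N^{-1/2}\}\big)$$
has volume at most $\delta V_j$. By \eqref{trace}, $\sigma(0<\phi<\pi/2)\le\delta NV_j$. Lemma \ref{lem:soft} gives $I(w)\le\delta V_j$ for $w=\chi\sin^2\phi$, and $\int_\Omega|w-w_j|\le\delta V_j$. By Lemma \ref{lem:density} and \eqref{self}, $cV_j\le\int wv\le\delta V_j+CV_j^{2-\theta}$, so $V_j\ge c$. Finally we discard the part of $w$ in $\{s>2\log N\}$. It has mass at most $\delta$. By \eqref{self} and the Cauchy--Schwarz inequality, this raises $I(w)$ by at most $\delta$.
\end{proof}

\section{Nonexistence}

We keep the assumption $V\ge cN^\varepsilon$ and derive a contradiction. Let $\varrho=\theta/(2-\theta)$ and $\varrho'=\sqrt\varrho$. A prime marks the quantities belonging to $\varrho'$, and we put
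$$
W'=W_{\varrho'},\qquad\theta'=2(1-\beta'),\qquad b=\frac\beta{\beta'},\qquad a=\frac1{b\theta'}=\frac{1+\varrho}{2\sqrt\varrho}\ge1+c .
$$
The gain in each step below comes from $a>1$.

Let $\gamma$ now denote the centered Gaussian measure with covariance ${\rm Id}/N$. Its density is $a_Ne^{-\mathsf s}$, where $\mathsf s=\frac N2(|x|^2-1)\ge s$ and $c\le a_N\sqrt N\le C$. The Mehler operator $P_\varrho$ has, with respect to $\gamma$, the kernel
\begin{equation}\label{mehler}
\begin{split}
M_\varrho(x,y)&=W_\varrho(x-y)\,e^{(1-\beta)(\mathsf s(x)+\mathsf s(y))}\\
&=(1-\varrho^2)^{-N/2}\exp\Big(\kappa|x||y|(u-\varrho)-\tfrac{\kappa\varrho}2(|x|-|y|)^2\Big),
\end{split}
\end{equation}
where $u=\omega\cdot\omega'$. Nelson's theorem \cite{Ne} states that $P_\varrho:L^{p_1}(\gamma)\to L^{p_2}(\gamma)$ is a contraction if $\varrho^2\le(p_1-1)/(p_2-1)$.

\begin{lemma}\label{lem:nelson}
For $h_1,h_2\ge0$ and $0\le w\le\chi$,
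\begin{gather}
\int(P_{\varrho'}h_1\,P_{\varrho'}h_2)^{1/\theta'}d\gamma\le\Big(\int h_1^b\,P_\varrho h_2^b\,d\gamma\Big)^a,\label{nelson}\\
\int\big((W'*w)(W'*\bar w)\big)^{1/\theta'}dx\le N^CI(w)^a .\label{free}
\end{gather}
\end{lemma}

\begin{proof}
Let $x$ have law $\gamma$, and let $x_1,x_2$ be conditionally independent copies with correlation $\varrho'$ to $x$. Their mutual correlation is $\varrho$. For $f\ge0$, H\"older's inequality gives
$$
\EE f(x)h_1(x_1)h_2(x_2)\le\big(\EE h_1^b(x_1)h_2^b(x_2)\big)^{1/b}\,\big\|\EE[f(x)\,|\,x_1,x_2]\big\|_{p_2},\qquad p_2=\frac b{b-1}.
$$
The conditional expectation depends only on $x_1+x_2$, whose squared correlation with $x$ is $2\varrho/(1+\varrho)$. This equals $(p_1-1)/(p_2-1)$ for $p_1=1/(1-\theta')$. Nelson's theorem and duality give \eqref{nelson}. For \eqref{free}, take $h_1=we^{\beta'\mathsf s}$ and $h_2=\bar we^{\beta'\mathsf s}$, and use \eqref{mehler} and $W_\varrho\le CK$.
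\end{proof}

Because of the factor $N^C$, inequality \eqref{free} is useful only once $I(w)$ is below a large negative power of $N$. The next lemma takes us there.

\begin{lemma}\label{lem:step}
Let $w$ satisfy \eqref{drop} and $I(w)\le N^{-t}$ with $c\le t\le C$. Then there is $\tilde w$ satisfying \eqref{drop}, with the same $B_*$ and new constants, such that $I(\tilde w)\le N^{-t(1+a)/2}$.
\end{lemma}

\begin{proof}
Let $L=\log^2N$. We call a quantity \emph{negligible} if it is $O(e^{-cL})$. Let $w_1,w_2$ be the restrictions of $w,\bar w$ to $\{-L\le s\le L^2\}$, and let $w_3=\chi\one_{s>L^2}$. Define
\begin{gather*}
h_i(\omega)=\int w_ie^{\beta's}\,ds,\qquad \mathsf u_i(\omega)=\int\mathsf k(\omega\cdot\omega')h_i(\omega')\,d\omega'\qquad(i=1,2),\\
\mathsf k(u)=(1-\varrho'^2)^{-N/2}e^{\kappa'(u-\varrho')}\cosh\big(\sqrt N(u-\varrho')\big).
\end{gather*}

\noindent{\bf Step 1: hypercontractivity on the sphere.} We regard $h_i$ as $0$-homogeneous functions on $\R^N$. The kernel $\mathsf k$ is the mean of two exponentials, with $\kappa'$ replaced by $\kappa'\pm\sqrt N$. If $||x|-1|\le N^{-1/2}$, then with $\gamma$-probability at least $c$ the number $\kappa'|x||y|$ lies on any prescribed side of either value, while $||x|-|y||\le CN^{-1/2}$. By \eqref{mehler}, $\mathsf u_i(\omega)\le CP_{\varrho'}h_i(x)$ for such $x$.

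In the other direction, we integrate $M_\varrho$ over both radii, using the variables $|x||y|$ and $|x|-|y|$. The result is at most
$$
C(1-\varrho^2)^{-N/2}\Big(\frac{1-\varrho u}{1-\varrho^2}\Big)^{-N}\le C\min\big(K_\varrho(\omega-\omega'),C^N\big),
$$
by Bernoulli's inequality. If $x$ and $y$ both have $|s|\le L^2$, the right side is at most $C(|x||y|)^{\lambda/2}K(x-y)$. For $|\omega-\omega'|\ge N^{-1/4}$ this follows from \eqref{polar}, and otherwise $K(x-y)\ge N^{cN}$. By the bathtub principle, $h_i^b\le C\int w_ie^{\beta s}ds$ and $h_1^{1/\beta'}\le C\int w_1e^sds$. So \eqref{nelson} and Nelson's theorem give
\begin{equation}\label{sphere}
\int(\mathsf u_1\mathsf u_2)^{1/\theta'}d\omega\le CN^{-ta},\qquad\int\mathsf u_1^{2/\theta'}d\omega\le C .
\end{equation}

Put $\mathsf u=\mathsf u_1/(\mathsf u_2+e^{-L})$. The measure $\mathsf k\,d\omega'$ has bounded mass. Under it, every component of $\sqrt N\omega'$ orthogonal to $\omega$ has Gaussian tails. Since $h_i\le Ce^{L^2}$, we get $|\nabla\mathsf u_i|\le CL\sqrt N(\mathsf u_i+e^{-L})$. Hence $|\nabla\mathsf u|\le CL\sqrt N$ where $\mathsf u\le3$.

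\medskip\noindent{\bf Step 2: the height of $\Omega$.} We claim that, outside a set of negligible volume,
\begin{equation}\label{height}
e^s\le C\,\mathsf u_1^{2/\theta'}\qquad\text{on }\Omega\cap\{s\le L,\ \mathsf u\ge1/2\}.
\end{equation}
We may assume $s\ge-L/2$. By \eqref{mehler} and Laplace's method, $\int\mathsf k^2/M_{\varrho'}(x,y)\,d\omega'\le C$ when $|s(y)|\le L$. The Cauchy--Schwarz inequality then gives $W'*w_1\ge e^{-CL}\mathsf u_1^2\ge e^{-CL}$ at the points in question. The identity $P_{\varrho'}^2=P_\varrho$ reads
$$
a_N\int e^{-(1-\theta')\mathsf s}(W'*w_1)(W'*w_3)=\big(w_1e^{-(\beta-\beta')\mathsf s},\,W_\varrho*(w_3e^{-(\beta-\beta')\mathsf s})\big),
$$
and the right side is at most $e^{-cL^2}$. So $W'*w_3\le1/N$ at these points, outside a set of negligible volume. The part of $\Omega$ in $\{s<-L\}$ contributes a negligible amount to $W'*\chi$, by \eqref{polar}. By Lemma \ref{lem:density} and \eqref{mehler},
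$$c\le W'*(w_1+w_2)\le Ce^{-\theta's/2}(\mathsf u_1+\mathsf u_2).$$
As $\mathsf u_2\le2\mathsf u_1$, this proves \eqref{height}.

\medskip\noindent{\bf Step 3: the new cut.} By \eqref{drop}, $\mathsf u_1\le N^C$. By \eqref{height} there is $s_1\in[\log N,C\log N]$ such that $\Omega\cap\{|s-s_1|\le2,\ \mathsf u\ge1/2\}$ has negligible volume. By \eqref{height} and \eqref{sphere},
$$|\Omega\cap\{s\le L,\ 1/2\le\mathsf u\le3\}|\le CN^{-ta}.$$
Let $\phi=\varphi(\mathsf u)\zeta_1(s)$. Here $\varphi$ rises linearly from $0$ to $\pi/2$ on $[1,2]$, and $\zeta_1$ falls linearly from $1$ to $0$ on $[s_1,s_1+1]$. We apply \eqref{trace} to cutoffs supported in the last two sets. The terms of Lemma \ref{lem:soft} that come from $\zeta_1$, among them all those with $\varkappa$, are then negligible, and the others are at most $CL^2N^{-ta}$. So $\tilde w=\chi\sin^2\phi$ has the required interaction. By \eqref{height} and \eqref{sphere}, $\int\tilde w\le C$.

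Finally, let $w'=w_1\one_{B_*}\one_{\mathsf u\le2}$. By \eqref{self} and \eqref{sphere},
$$
c\Big(\int w'\Big)^2\le(w',W'*w')\le C\int_{\mathsf u\le2}\mathsf u_1\,d\omega\le\delta .
$$
Since $\tilde w=\chi$ on $B_*\cap\{\mathsf u\ge2\}$, we obtain $\int_{B_*}\tilde w\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is a minimizer of mass $m\ge N^\varepsilon m_*$. The ratio of the Riesz energy to the perimeter, for the ball of the same volume as $\Omega$, is unchanged by our normalization. Thus
$$
\frac\tau N\,V^{(\alpha+1)/N}=\frac{2^{1/N}-1}{1-2^{\theta-1}}\Big(\frac m{m_*}\Big)^{(\alpha+1)/N}.
$$
Since $\tau\le C$, we have $V\ge cN^\varepsilon$. By Theorem \ref{thm:drop} and a bounded number of applications of Lemma \ref{lem:step}, there is $w$ with \eqref{drop} and $I(w)\le N^{-T}$. Here $T$ is a constant, large in terms of $a$ and the exponent in \eqref{free}.

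Write $I=I(w)$ and $t=I^{c'}$, with $c'=\theta'(a-1)/15$. By \eqref{free}, the set
$$\mathcal T=\{W'*w\ge t,\ W'*\bar w\ge t^4\}$$
has volume at most $I^{1+(a-1)/3}$. By Lemma \ref{lem:density} it contains $\Omega\cap\{t\le W'*w\le2t\}$. On the latter set $|\nabla W'*w|\le CNt\log(1/t)$, as one sees by splitting the convolution at distance $\log(1/t)$. By the coarea formula and \eqref{hard}, there is $t'\in[t,2t]$ such that $\tilde w=\chi\one_{W'*w>t'}$ satisfies
$$
I(\tilde w)\le CN\log(1/t)\,|\mathcal T|\le I^{1+(a-1)/4}.
$$

This step changes the bounds on the mass very little. For $w'=w\one_{B_*}\one_{W'*w\le2t}$, \eqref{self} gives $c(\int w')^2\le2t\int w'$. For $w''=\bar w\one_{\{W'*w\ge t\}\setminus\mathcal T}$, positive definiteness gives
$$
t^2\Big(\int w''\Big)^2\le(w'',W'*w'')\,(w,W'*w)\le Ct^4\int w'' .
$$
Hence $\int_{B_*}\tilde w\ge\int_{B_*}w-Ct$ and $\int\tilde w\le\int w+Ct$.

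The support condition in \eqref{drop} was not used here, so we can repeat the step indefinitely. The successive values of $t$ add up to at most $\delta$. We obtain functions $w^{(l)}$ with $c\le\int w^{(l)}\le C<V/2$ and $I(w^{(l)})\to0$. But $\Omega$ is bounded, so $K(x-y)$ has a positive lower bound on $\Omega\times\Omega$. This is a contradiction. The inclusion $(0,m_*]\subset\cM$ is \cite[Theorem 1]{FN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
In the normalization of Section 2, Theorem \ref{thm:energy} shows that every minimizer has energy per unit volume at least $N+(1-\delta)\tau$. For the unit ball the value is $N+\tau$, and $\tau\le C$. In the original units this gives $E(m)/m\ge(1-\delta/N)e_{\rm ball}$ for $m\in\cM$.

For any $m$, consider the decompositions $m=\sum m_i$ with $E(m)=\sum E(m_i)$. The inequality $E(m'+m'')\le E(m')+E(m'')$ is strict if $m'+m''<m_*$ \cite[Theorem 4]{FN}. So the number of parts is bounded. In a decomposition with the largest number of parts, this inequality is strict for every splitting of every $m_i$. Then $m_i\in\cM$ by \cite[Theorem 3.1 and Remark 3.7]{FL}.

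Thus $e_*=\inf_{m\in\cM}E(m)/m$, which gives the stated bounds. The function $E(m)/m$ is continuous and tends to infinity as $m\to0$, and $\cM$ is bounded. So it takes the value $e_*$ at some $m$. Every part $m_i\in\cM$ of this $m$ satisfies $E(m_i)/m_i=e_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani, L. Mazzieri, \emph{Monotonicity formulas in potential theory}. Calc. Var. Partial Differential Equations 59 (2020), Paper No. 6.

\bibitem{BC} M. Bonacini, R. Cristoferi, \emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$}. SIAM J. Math. Anal. 46 (2014), 2310--2349.

\bibitem{CY} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}. Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}. arXiv:2608.11517.

\bibitem{CW} K. L. Chung, J. B. Walsh, \emph{Markov processes, Brownian motion, and time symmetry}. Second edition, Springer, 2005.

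\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}. Acta Math. 209 (2012), 229--263.

\bibitem{DL} K. Deng, S. Luo, \emph{Classification of minimizers for the Riesz liquid drop model in dimension three}. arXiv:2612.22534.

\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}. Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{FL} R. L. Frank, E. H. Lieb, \emph{A compactness lemma and its application to the existence of minimizers for the liquid drop model}. SIAM J. Math. Anal. 47 (2015), 4436--4450.

\bibitem{FN} R. L. Frank, P. T. Nam, \emph{Existence and nonexistence in the liquid drop model}. Calc. Var. Partial Differential Equations 60 (2021), Paper No. 223.

\bibitem{KM1} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term I: The planar case}. Comm. Pure Appl. Math. 66 (2013), 1129--1162.

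\bibitem{KM2} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}. Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}. Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{MPR} D. Mazzoleni, A. Pratelli, B. Ruffini, \emph{Some remarks on nonexistence in the Gamow liquid drop model}. arXiv:2610.16306.

\bibitem{MZ} P.-A. Meyer, W. A. Zheng, \emph{Construction de processus de Nelson r\'eversibles}. S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 12--26.

\bibitem{Ne} E. Nelson, \emph{The free Markoff field}. J. Funct. Anal. 12 (1973), 211--227.

\end{thebibliography}

\end{document}
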